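\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bR}{\mathbf{k}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rlQ}{\mathsf{Q}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sg}{\mathfrak{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title[Schur algebras and graded characters in twisted affine type]
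{Schur algebras at roots of unity and graded characters for quiver Hecke algebras of twisted affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the graded characters of the imaginary simple modules over the quiver Hecke algebras of every twisted affine type $X_N^{(r)}$, over any field. They are governed by classical Schur algebras and by $q$-Schur algebras at an $r$th root of unity. We deduce the graded characters of all simple and all indecomposable projective modules in RoCK blocks of arbitrary weight of the finite quiver Hecke algebras $R^{\Lambda_0}(\beta)$. Such a block is Morita equivalent to a non-negatively graded algebra whose degree zero part is a sum of tensor products of these Schur algebras. In particular, the analogue of Ariki's theorem fails for every twisted type, every highest weight of positive level and every field.
\end{abstract}

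\maketitle

\section*{Introduction}

The quiver Hecke algebras $R(\beta)$ of Khovanov--Lauda \cite{KL} and Rouquier \cite{Ro} categorify one half of a quantum group, and their cyclotomic quotients $R^\Lambda(\beta)$ categorify the highest weight module $V(\Lambda)$ \cite{KK}. A basic problem is to find the graded characters of their simple modules. In symmetric type and characteristic zero, with the geometric choice of parameters, the indecomposable projective modules correspond to the global basis \cite{VV2}. For type $A^{(1)}_\ell$ this is the graded form of Ariki's theorem \cite{Ar,BK}.

Much less is known in twisted affine type. For the finite quiver Hecke algebras $R^{\Lambda_0}(\beta)$ of types $A^{(2)}_{2\ell}$ and $D^{(2)}_{\ell+1}$, Ariki and Park \cite{AP1,AP2} analysed blocks of small weight. Oh and Park \cite{OP} computed the graded characters of the projective modules $R^{\Lambda_0}(\beta)e(\nu)$ by means of Young walls. To reach the simple modules one has to know how these projective modules decompose. The natural guess is that their summands give the global basis, which the algorithm of Kang and Kwon \cite{KKw} computes in terms of Young walls. Examples in non-symmetric types \cite{Ts,CMS} show that such a guess cannot be trusted, but they do not say what should replace it.

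In untwisted type there are two situations in which characters are understood over any field. The first is that of the \emph{imaginary} simple modules. Every simple module is built from these and from modules attached to real roots \cite{TW}. Kleshchev and Muth \cite{KM} described them by classical Schur algebras. Murata \cite{Mu2} recently showed that in type $A^{(1)}_\ell$, where $R(\beta)$ depends on a parameter $t$, the Schur algebras become $t$-Schur algebras, and that their Weyl modules give the upper global basis. The second situation is that of the RoCK blocks of type $A^{(1)}_\ell$ \cite{CK,JLM,Tu,EK}. Both theories have versions for the quiver Hecke \emph{super}algebras of type $A^{(2)}_{2\ell}$ \cite{KLi,Kl}, which are different algebras from those considered here.

In this paper we settle both situations for all twisted types $X_N^{(r)}$, that is, for $A^{(2)}_{2\ell}$, $A^{(2)}_{2\ell-1}$, $D^{(2)}_{\ell+1}$, $E_6^{(2)}$ and $D_4^{(3)}$. Here $R(\beta)$ has no parameter, and yet a root of unity appears. Let $\zeta$ satisfy $1+\zeta+\dots+\zeta^{r-1}=0$. To a vertex $j$ of the finite Dynkin diagram we attach $t_j=1$ if $\alpha_j$ has maximal length in the affine root system, and $t_j=\zeta$ otherwise. For multipartitions $\bmu,\bla$ with components indexed by these vertices, put
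$$ d_{\bmu\bla}=\prod_j\,[W_{t_j}(\mu^{(j)}):D_{t_j}(\lambda^{(j)})], $$
a product of decomposition numbers of $t_j$-Schur algebras. Our first main result (Theorem \ref{Thm: imaginary}) labels the imaginary simple modules by multipartitions in such a way that the imaginary elements of the upper global basis are
$$ b_\bmu=\sum_\bla d_{\bmu\bla}\,[L(\bla)]. $$

Our second main result (Theorem \ref{Thm: RoCK}) says that the indecomposable projective modules of a RoCK block are given in terms of the lower global basis by
$$ [P(\bla)]=\sum_\bmu d_{\bmu\bla}\,G(\bmu). $$
It also says that the basic algebra is non-negatively graded, and it identifies the degree zero part. Every nonzero $R^{\Lambda_0}(\beta)$ is derived equivalent to a RoCK block. In characteristic zero the numbers $d_{\bmu\bla}$ are known from \cite{VV1}, so all graded characters in these blocks become computable (Corollary \ref{Cor: formulas}). The same formula holds for a family of projective modules at every level, and it shows that these modules give the global basis exactly when the weight of the block is less than $r$ (Corollary \ref{Cor: Ariki}). We do not determine the multiplication of a RoCK block in positive degrees, nor the characters in the other blocks.

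The proof has three steps. We first treat rank two by restricting the polynomial representation to a subvariety, on which thick merges and splits become the generators of a $t$-Schur algebra (Theorem \ref{Thm: rank two}). Polynomial representations of imaginary algebras were used before by Maksimau and Minets \cite{MM}. Next we attach a rank two quiver Hecke algebra to each vertex $j$, in the spirit of the face functors of McNamara and Tingley \cite{MT}. We compute its parameter from the eigenvalues of the dots (Proposition \ref{Prop: parameter}); the graph formed by these eigenvalues is Webster's unfurling \cite{We}. Finally we separate the vertices from each other by a counting argument.

\vskip 1em

\section{Quantum affine algebras and Schur algebras}

\subsection{Twisted affine root systems}
Let $(a_{ik})_{i,k\in I}$, with $I=\{0,\dots,\ell\}$, be a Cartan matrix of type $X_N^{(r)}$ with $r\in\{2,3\}$, numbered as in \cite{Kac}. Let $\rlQ\supset\rlQ^+$ be the root lattice and its positive cone, $\mathsf W$ the Weyl group, and $\delta=\sum a_i\alpha_i$ the null root. We write $(\alpha_i|\alpha_i)=2\sd_i$, normalized by $\sd_0=1$, and put $\sd=\max_i\sd_i$. In type $A^{(2)}_{2\ell}$ we have $\sd=4$ and $a_0=2$, and we set $o=\ell$. In the other types we have $\sd=r$ and $a_0=1$, and we set $o=0$. Thus $a_o=1$.

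Let $J=I\setminus\{o\}$. Every $\beta\in\rlQ$ has a unique expression
$$ \beta=\beta_o\delta+p(\beta),\qquad p(\beta)=\sum_{j\in J}p_j(\beta)\alpha_j .$$
We write $p(\beta)\le0$ if all $p_j(\beta)\le 0$, and $p(\beta)>0$ if all $p_j(\beta)\ge0$ and $p(\beta)\neq0$. For a real root $\beta$, either $p(\beta)>0$ or $p(-\beta)>0$.

We call $j\in J$ \emph{long} if $\sd_j=\sd$ and \emph{short} otherwise. In type $A^{(2)}_{2\ell}$ all $j\in J$ are short, and we call $j=0$ \emph{exceptional}. Set
$$ r_j=\begin{cases} r& j\text{ long},\\ 1& j\text{ short},\end{cases}\qquad
c_j=\begin{cases} 2& j\text{ exceptional},\\ 1&\text{otherwise},\end{cases}\qquad
\gamma_j=r_j\delta-c_j\alpha_j. $$
We use two facts from \cite[Prop.\ 6.3, Cor.\ 8.3]{Kac}.
\begin{itemize}
\item[(R1)] The multiplicity of $m\delta$ is $\#\{j\in J: r_j\mid m\}$.
\item[(R2)] The positive roots $\beta$ with $p(\beta)\in\Z\alpha_j$ lie in $\mathbb R_{\ge0}\gamma_j+\mathbb R_{\ge0}\alpha_j$. The roots on the boundary of this cone are exactly $\gamma_j$ and $\alpha_j$.
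\end{itemize}
Let $\cP_n$ be the set of multipartitions $\bla=(\lambda^{(j)})_{j\in J}$ with $\sum_jr_j|\lambda^{(j)}|=n$. The \emph{content} of $\bla$ is the tuple $(|\lambda^{(j)}|)_{j\in J}$. We take one alphabet for each $j\in J$, and denote by $m_\bla$ and $s_\bla$ the corresponding products of monomial symmetric functions and of Schur functions.

\subsection{Global bases}
Let $U$ be the negative half of the quantum affine algebra and $U^*$ its graded dual. For $\nu\in I^n$ put $f_\nu=f_{\nu_1}\cdots f_{\nu_n}$. A \emph{word} of $\phi\in U^*$ is a sequence $\nu$ with $\langle f_\nu,\phi\rangle\ne0$. A \emph{prefix} of $\phi$ is an element $\alpha_{\nu_1}+\dots+\alpha_{\nu_k}$, where $\nu$ is a word of $\phi$. Let $\cK_n$ be the space of $\phi\in U^*$ of weight $n\delta$ all of whose prefixes $\eta$ satisfy $p(\eta)\le0$.

We fix a convex order as in \cite{BN}, so that $\beta\succ\delta$ exactly when $p(\beta)>0$. Let $F_{\gamma_j}\in U$ be the root vector of weight $\gamma_j$, and put
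$$ \theta_{j,m}=F_{\gamma_j}^{(m)}f_j^{(c_jm)},\qquad \theta_\bla=\prod_{j}\prod_k\theta_{j,\lambda^{(j)}_k},\qquad
\Theta(\phi)=\sum_{\bla\in\cP_n}\langle\theta_\bla,\phi\rangle\,m_\bla\quad(\phi\in\cK_n). $$

\begin{Thm}[\cite{BCP,Ak}, {\cite[\S3]{BN}}] \label{Thm: BN}
For $\phi\in\cK_n$, the value $\langle\theta_\bla,\phi\rangle$ does not depend on the order of the factors of $\theta_\bla$. The space $\cK_n$ has a basis $\{b_\bla\}_{\bla\in\cP_n}$ contained in the upper global basis such that $\Theta(b_\bla)=s_\bla$. In particular, $\Theta$ is injective.
\end{Thm}

The references state this in dual form. The space $\cK_n$ is the annihilator of the span $\mathcal N$ of the PBW vectors that involve a real root. Modulo $\mathcal N$, the $\theta_{j,m}$ are the commuting imaginary root vectors $\tilde P_{j,m}$. The Schur functions in these vectors are congruent to lower global basis elements $G_U(\bla)$, and all other lower global basis elements lie in $\mathcal N$. Our labelling lets $\tilde P_{j,m}$ correspond to the one-row partition $(m)$.

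\subsection{Schur algebras}
Let $\bR$ be an algebraically closed field and $t\in\bR^\times$. Let $H$ be the Hecke algebra of $\sg_m$ with relations $(T_i-t)(T_i+1)=0$. For a composition $\lambda$ of $m$ with positive parts, put $\mathsf x_\lambda=\sum_{w\in\sg_\lambda}T_w$. The $t$-Schur algebra is $S_t(m)=\End_H(\bigoplus_\lambda \mathsf x_\lambda H)$; see \cite{DJ,Ma} for the following facts.

The dimension of $1_\lambda S_t(m)1_\mu$ is the number $N_{\lambda\mu}$ of matrices over $\Z_{\ge0}$ with row sums $\lambda$ and column sums $\mu$. The character of a module $V$ is $\ch V=\sum_{\lambda\vdash m}\dim(1_\lambda V)m_\lambda$. The Weyl module $W_t(\lambda)$ has character $s_\lambda$ and simple head $D_t(\lambda)$. The decomposition matrix $d$ is unitriangular, and the Cartan matrix is $d^{\mathsf T}d$.

Suppose that $\mu$ is obtained from $\lambda$ by adding two adjacent parts, which occupy the intervals $K$ and $K'$. The \emph{split} is the inclusion $\bR[X_1,\dots,X_m]^{\sg_\mu}\subset\bR[X_1,\dots,X_m]^{\sg_\lambda}$. The \emph{merge} is the map in the other direction given by
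\begin{equation}\label{Eq: merge}
f\longmapsto\sum_{w\in\sg_\mu/\sg_\lambda}w\Big(f\prod_{k\in K,\,l\in K'}\frac{X_k-tX_l}{X_k-X_l}\Big).
\end{equation}
The next lemma is well known; compare \cite{MS}.

\begin{Lem}\label{Lem: Schur}
The algebra of operators on $\bigoplus_\lambda\bR[X]^{\sg_\lambda}$ generated by the projections, merges and splits is isomorphic to $S_t(m)$.
\end{Lem}
\begin{proof}
Let $H$ act on $\bR[X]$ by Demazure--Lusztig operators. Then $\bR[X]^{\sg_\lambda}=\Hom_H(H\mathsf x_\lambda,\bR[X])$, so the direct sum is an $S_t(m)$-module. The natural inclusions and surjections between the permutation modules generate $S_t(m)$, and they act by the splits and merges. The algebra $H$ is self-injective and acts faithfully on $\bR[X]$. Hence every indecomposable projective $H$-module is a summand of $\bR[X]$, and $S_t(m)$ acts faithfully.
\end{proof}

We fix $\zeta\in\bR$ with $1+\zeta+\dots+\zeta^{r-1}=0$. Put $t_j=1$ for $j$ long and $t_j=\zeta$ for $j$ short. For $\bmu,\bla\in\cP_n$ let $d_{\bmu\bla}=\prod_j[W_{t_j}(\mu^{(j)}):D_{t_j}(\lambda^{(j)})]$. This is zero unless $\bmu$ and $\bla$ have the same content.

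\vskip 1em

\section{Quiver Hecke algebras}

For $\beta\in\rlQ^+$, let $R(\beta)$ be the quiver Hecke algebra over $\bR$, with generators $e(\nu)$, $x_k$, $\tau_l$ and polynomials $\cQ_{ik}(u,v)$, and let $R^\Lambda(\beta)$ be its quotient by the relations $x_1^{\langle h_{\nu_1},\Lambda\rangle}e(\nu)=0$. We follow the conventions of \cite[\S2]{OP}. The Dynkin diagram is a tree, and each $\cQ_{ik}$ has at most two terms. After rescaling the generators we may therefore assume that
$$ \cQ_{ik}(u,v)=\pm(u^{-a_{ik}}-v^{-a_{ki}})\ \text{ if }a_{ik}<0,\qquad \cQ_{ik}=1\ \text{ if }a_{ik}=0. $$
Graded simple modules over a quiver Hecke algebra are absolutely simple \cite{KL}. So our results on characters hold over any field, with $d_{\bmu\bla}$ computed over its algebraic closure.

Unless stated otherwise, modules are graded and finitely generated, and $\Hom$ is the sum of the spaces of homogeneous maps of all degrees. Simple modules are normalized to be self-dual. We identify $U$ with the Grothendieck group of projective modules, with scalars extended to $\mathbb Q(q)$, by $f_\nu=[R(\beta)e(\nu)]$. A module $X$ defines a functional by $\langle f_\nu,X\rangle=\dim_qe(\nu)X$, so we may speak of its words and prefixes.

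We write $X\circ Y$ for the convolution product and $\Res_{\beta_1,\dots,\beta_s}$ for restriction. The module $\Res_{\beta_1,\dots,\beta_s}(X\circ Y)$ has the \emph{Mackey filtration} \cite{KL}. Its layers are indexed by decompositions $\beta_k=\eta_k+\eta_k'$. A layer is induced from $\Res_{\eta_1,\dots,\eta_s}X\otimes\Res_{\eta'_1,\dots,\eta'_s}Y$ and shifted in degree by $-\sum_{k<l}(\eta'_k|\eta_l)$.

We also need the intertwiners of \cite[\S1.3]{KKK}. Put $\varphi_ke(\nu)=(\tau_kx_k-x_k\tau_k)e(\nu)$ if $\nu_k=\nu_{k+1}$, and $\varphi_ke(\nu)=\tau_ke(\nu)$ otherwise. They satisfy the braid relations, together with
$$\varphi_kx_l=x_{s_k(l)}\varphi_k,\qquad \varphi_k^2e(\nu)=\big(\cQ_{\nu_k\nu_{k+1}}(x_k,x_{k+1})+\delta_{\nu_k,\nu_{k+1}}\big)e(\nu).$$
If $\sigma$ is the longest shuffle, then $u\boxtimes v\mapsto\varphi_\sigma(v\boxtimes u)$ defines a homomorphism $\mathsf R_{X,Y}\colon X\circ Y\to Y\circ X$. Let $k$ run over the strands of $X$ and $l$ over those of $Y$, and consider the central elements
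$$ \Pi_{X,Y}=\prod_{\nu_k=\nu_l}(x_k-x_l),\qquad \Omega_{X,Y}=\prod_{\nu_k\ne\nu_l}\cQ_{\nu_k\nu_l}(x_k,x_l) $$
acting on $X\otimes Y$. When they act by scalars from some commutative ring, we have
\begin{equation}\label{Eq: R}
\begin{aligned}
\mathsf R_{Y,X}\mathsf R_{X,Y}&=\Omega_{X,Y},\\
\mathsf R_{X,Y}(u\boxtimes v)&=\pm\Pi_{X,Y}\,\tau_\sigma(v\boxtimes u)+(\text{terms with shorter shuffles}).
\end{aligned}
\end{equation}

Given a convex order, a simple module whose weight is a multiple of a root $\beta$ is \emph{semicuspidal} if its prefixes are sums of positive roots $\preceq\beta$.

\begin{Thm}[{\cite[\S2]{TW}}]\label{Thm: TW}
Fix any convex order.
\begin{enumerate}
\item Every simple module is the head of a product $L_1\circ\dots\circ L_s$ of semicuspidal simple modules, whose weights are multiples of roots $\beta_1\succ\dots\succ\beta_s$.
\item For a real root $\beta$ there is a unique semicuspidal simple module $L(\beta)$ of weight $\beta$, and $L(\beta)\circ L(\beta)$ is simple.
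\item The number of semicuspidal simple modules of weight $n\delta$ is the number of Kostant partitions of $n\delta$ into imaginary roots, which is $|\cP_n|$ by \textup{(R1)}.
\end{enumerate}
\end{Thm}

\begin{defn}
An $R(n\delta)$-module is \emph{imaginary} if all its prefixes $\eta$ satisfy $p(\eta)\le0$.
\end{defn}

Convolutions of imaginary modules are imaginary. So are the tensor factors of their restrictions to multiples of $\delta$.

\begin{Lem}\label{Lem: imaginary}
An $R(n\delta)$-module is imaginary if it has no prefix $\eta$ with $p(\eta)>0$. There are exactly $|\cP_n|$ imaginary simple $R(n\delta)$-modules.
\end{Lem}
\begin{proof}
We use the convex order fixed in Section 1. Let $\eta$ be a prefix of a module $X$ as in the first assertion. Apply Theorem \ref{Thm: TW}(1) to a simple $R(\eta)$-subquotient of $\Res_{\eta,n\delta-\eta}X$. A positive multiple of $\beta_1$ is a prefix of $X$, so $\beta_1\preceq\delta$. Hence all $\beta_k\preceq\delta$, and $p(\eta)\le0$. This also shows that the imaginary simple modules are the semicuspidal ones of weight $n\delta$, so Theorem \ref{Thm: TW}(3) gives their number.
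\end{proof}

\vskip 1em

\section{The rank two case}

In this section $R^\natural$ is a quiver Hecke algebra with two colours $\sa$ and $\sbb$. We write $y$ for dots of colour $\sa$ and $x$ for dots of colour $\sbb$. There are two cases.
\begin{itemize}
\item[(I)] $(\alpha_\sa|\alpha_\sa)=(\alpha_\sbb|\alpha_\sbb)=-(\alpha_\sa|\alpha_\sbb)$ and $\cQ(y,x)=(x-y)(x-ty)$ with $t\in\bR^\times$. Here we put $c=1$.
\item[(II)] $(\alpha_\sa|\alpha_\sa)=8$, $(\alpha_\sbb|\alpha_\sbb)=2$, $(\alpha_\sa|\alpha_\sbb)=-4$ and $\cQ(y,x)=x^4-y$. Here we put $c=2$ and $t=-1$.
\end{itemize}
The weight $\delta^\natural=\alpha_\sa+c\alpha_\sbb$ is isotropic. A word of weight $m\delta^\natural$ is \emph{bad} if it has an initial segment with $k$ letters $\sa$ and more than $ck$ letters $\sbb$, for some $k$. Let $C_m$ be the quotient of $R^\natural(m\delta^\natural)$ by the idempotents of the bad words.

Put $\theta_m=f_\sa^{(m)}f_\sbb^{(cm)}$, and $\theta_\lambda=\theta_{\lambda_1}\theta_{\lambda_2}\cdots$ for a composition $\lambda$. Let $P_\lambda$ be the projective module with class $\theta_\lambda$. It is a shift of $R^\natural e_\lambda$ for a divided power idempotent $e_\lambda$. Let $\Gamma_\lambda$ be the largest quotient of $P_\lambda$ which is a $C_m$-module, and put
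$$ E_m=\End\Big(\bigoplus_{\lambda\vDash m}\Gamma_\lambda\Big)^{\mathrm{op}}=\bigoplus_{\lambda,\mu}e_\lambda C_me_\mu . $$

The component of weight $(k\delta^\natural,l\delta^\natural)$ in Lusztig's coproduct of $\theta_{k+l}$ is $q^{\pm kl(\delta^\natural|\delta^\natural)/2}\,\theta_k\otimes\theta_l=\theta_k\otimes\theta_l$. This has two consequences.

\begin{Lem}\label{Lem: coproduct}
\begin{enumerate}
\item $\langle\theta_\lambda,P_{(m)}\rangle\in1+q\Z_{\ge0}[[q]]$ for every composition $\lambda$ of $m$.
\item If $X$ is a $C_k$-module and $Y$ is a $C_l$-module, then
$$\langle\theta_\lambda,X\circ Y\rangle=\sum_{\lambda=\lambda'+\lambda''}\langle\theta_{\lambda'},X\rangle\langle\theta_{\lambda''},Y\rangle ,$$
where $\lambda'$ and $\lambda''$ may have zero parts.
\end{enumerate}
\end{Lem}
\begin{proof}
The pairing in (1) equals $\prod_i\langle\theta_{\lambda_i},P_{(\lambda_i)}\rangle$. Each factor is the graded dimension of a tensor product of two rings of symmetric polynomials.

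For (2), restrict $X\circ Y$ to $(\lambda_1\delta^\natural,\lambda_2\delta^\natural,\dots)$. Since $X$ and $Y$ have no bad words, a Mackey layer vanishes unless all its weights $\eta_i,\eta_i'$ are multiples of $\delta^\natural$. Such layers have degree shift zero. Now apply the coproduct formula to each $\theta_{\lambda_i}$.
\end{proof}

In case (I), the next theorem is close to results of \cite{KM} for $t=1$ and of \cite{Mu2} for general $t$. That $t=-1$ is special for $m=2$ was noticed by Kashiwara \cite{Ka12}.

\begin{Thm}\label{Thm: rank two}
The algebra $E_m$ is non-negatively graded. Its degree zero part is isomorphic to $S_t(m)$, with $e_\lambda$ corresponding to $1_\lambda$.
\end{Thm}
\begin{proof}
\emph{An upper bound.} By adjunction, $\Gamma_\mu$ is a quotient of $\Gamma_{(\mu_1)}\circ\Gamma_{(\mu_2)}\circ\cdots$. By Lemma \ref{Lem: coproduct}, the series $\dim_qe_\lambda E_me_\mu=\langle\theta_\lambda,\Gamma_\mu\rangle$ is thus bounded coefficientwise by an element of $N_{\lambda\mu}+q\Z_{\ge0}[[q]]$. So $E_m$ is non-negatively graded, and its degree zero part has dimension at most $\dim S_t(m)$. It remains to find a subalgebra of this part which surjects onto $S_t(m)$.

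\emph{The polynomial representation.} Let $\mathrm{Pol}$ be the polynomial representation of $R^\natural(m\delta^\natural)$ \cite{KL,Ro}. Crossings of equal colours act by divided differences. We choose conventions in which a crossing from $(\sa,\sbb)$ to $(\sbb,\sa)$ only permutes the variables, while a crossing from $(\sbb,\sa)$ to $(\sa,\sbb)$ also multiplies by $\cQ$. The space $e_\lambda\mathrm{Pol}$ consists of polynomials whose variables come in blocks. The $i$th block has $\lambda_i$ variables $y$ and $c\lambda_i$ variables $x$, and the polynomials are symmetric in each of these sets.

Let $\mu$ be obtained from $\lambda$ by adding two adjacent parts, with variables $(y',x')$ and $(y'',x'')$. There is a homogeneous element of $e_\lambda R^\natural e_\mu$ acting as the inclusion $e_\mu\mathrm{Pol}\subset e_\lambda\mathrm{Pol}$. There is also a homogeneous element of $e_\mu R^\natural e_\lambda$ acting by
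\begin{equation}\label{Eq: thick merge}
f\longmapsto\sum_{w}w\left(f\,\frac{\prod\cQ(y'',x')}{\prod(y'-y'')\prod(x'-x'')}\right),
\end{equation}
where $w$ runs over the pairs of a shuffle of the $y$'s and a shuffle of the $x$'s. It is obtained by moving the strands $y''$ past the strands $x'$ and then applying divided differences. Let $E'\subset E_m$ be the subalgebra generated by these two kinds of elements and the $e_\lambda$.

\emph{Restriction.} Within each block, attach $c$ of the variables $x$ to each variable $y_k$. Define $\mathrm{res}\colon e_\lambda\mathrm{Pol}\to\bR[X]^{\sg_\lambda}$ as follows. In case (I), send $y_k$ and the variable attached to it to $X_k$. In case (II), send $y_k$ to $s_k^4$ and the two attached variables to $s_k$ and $-s_k$, where $X_k=s_k^2$. The map $\mathrm{res}$ is surjective, and $\cQ(y,x)$ is sent to zero when $x$ is attached to $y$. The two claims below are polynomial identities, so we may check them over $\Z[t^{\pm1}]$ in case (I) and over $\Z$ in case (II). There, distinct variables of the same colour have distinct images.

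First, $\mathrm{res}$ vanishes on $e_\lambda R^\natural e(\nu)\mathrm{Pol}$ if $\nu$ is bad. Indeed, an element of $e_\lambda R^\natural e(\nu)$ acts as $\sum_wg_ww$, where $w$ runs over colour-preserving matchings of the strands. The denominator of $g_w$ is a product of differences of variables of equal colour. Its numerator is divisible by $\cQ(y,x)$ for every pair of strands which starts in the order $(\sbb,\sa)$ and ends in the order $(\sa,\sbb)$. At the end, each $x$ comes after the $y$ to which it is attached. Since $\nu$ is bad, at the start some $x$ comes before its $y$. So every $g_w$ is sent to zero.

Second, $\mathrm{res}$ carries \eqref{Eq: thick merge} to \eqref{Eq: merge}. A term of \eqref{Eq: thick merge} is sent to zero if some $x'$ is attached to some $y''$. By counting, the remaining terms are those in which the $x'$ are exactly the variables attached to the $y'$. In such a term, a pair of indices $k,l$ from the first and second block contributes
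$$ \frac{(X_k-X_l)(X_k-tX_l)}{(X_k-X_l)^2}\ \text{ in case (I)},\qquad
\frac{(X_k^2-X_l^2)^2}{(X_k^2-X_l^2)(X_k-X_l)^2}\ \text{ in case (II)}. $$
Both expressions equal $(X_k-tX_l)/(X_k-X_l)$.

Clearly $\mathrm{res}$ is compatible with the inclusions. By the two claims, $E'$ acts on $\bigoplus_\lambda\bR[X]^{\sg_\lambda}$, with its generators acting by the projections, splits and merges. Lemma \ref{Lem: Schur} gives a surjection $E'\to S_t(m)$. Finally, the fraction in \eqref{Eq: thick merge} has degree zero. So a merge followed by the corresponding split is a nonzero element of $E_m$ of degree zero. As $E_m$ is non-negatively graded, both factors have degree zero.
\end{proof}

\vskip 1em

\section{Rank two algebras associated with the finite vertices}

\subsection{Face categories}
Fix $j\in J$ and write $\gamma=\gamma_j$ and $\alpha=\alpha_j$. Put $\omega=\sum_{k\in J\setminus\{j\}}p_k$. A root $\beta$ satisfies $\omega(\beta)=0$ exactly when $p(\beta)\in\Z\alpha$.

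Let $\cF_j$ be the category of modules whose weight lies in $\ker\omega$ and all of whose prefixes $\eta$ satisfy $\omega(\eta)\le0$. In each weight it is the module category of a quotient of $R(\beta)$. It contains the imaginary modules, and it is closed under convolution and under restriction to weights in $\ker\omega$.

Apply Theorem \ref{Thm: TW} to a convex order refining the order by the slope $\omega(\beta)/\mathrm{ht}(\beta)$. For a simple module in $\cF_j$ we get $\omega(\beta_1)\le0$, and hence $\omega(\beta_k)=0$ for all $k$. So the weight of a nonzero module in $\cF_j$ is a sum of positive roots in $\ker\omega$. By (R2), we obtain the following.
\begin{itemize}
\item[(F1)] A module of weight $\gamma$ in $\cF_j$ has no prefix in $\ker\omega$ other than $0$ and $\gamma$.
\item[(F2)] $\cF_j$ has a unique simple module $L$ of weight $\gamma$, and $L\circ L$ is simple.
\item[(F3)] Let $X,Y\in\cF_j$ and $\beta_1,\dots,\beta_s\in\{\gamma,\alpha\}$. In a nonzero Mackey layer of $\Res_{\beta_1,\dots,\beta_s}(X\circ Y)$, one of $\eta_k,\eta'_k$ is zero for each $k$.
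\end{itemize}
For (F3), note that if a prefix of $X$ and a prefix of $Y$ have their sum in $\ker\omega$, then both lie in $\ker\omega$.

The module $L(\gamma)$ for the convex order of Section 1 has only prefixes with $p\le0$, so it is $L$. Its class is the dual root vector \cite{KKOP}. Thus $\langle F_\gamma,L\rangle=1$.

Let $\Delta_\sa$ be the projective cover of $L$ in $\cF_j$, and let $\Delta_\sbb=R(\alpha)=\bR[w]$. The first assertion below also follows from \cite{Mu1}. We give a direct proof, which yields the second one as well.

\begin{Prop}\label{Prop: root module}
We have $\End(\Delta_\sa)=\bR[z]$ with $\deg z=(\gamma|\gamma)$, and $\Delta_\sa$ is free of finite rank over $\bR[z]$. The algebra $\End(\Delta_\sa\circ\Delta_\sa)$ is the nil-Hecke algebra in $z_1,z_2$.
\end{Prop}
\begin{proof}
The algebra $A=\End(\Delta_\sa)$ is graded local and bounded below. Let $\epsilon\colon A\to\bR$ be its augmentation and $\mathfrak a=\ker\epsilon$. By (F2), the quotient of $R(\gamma)$ that defines $\cF_j$ is a matrix algebra over $A^{\mathrm{op}}$. So $\Delta_\sa$ is free of finite rank over $A$, and $L=\Delta_\sa/\mathfrak a\Delta_\sa$. For $a\in A$ write $a_1=a\otimes1$ and $a_2=1\otimes a$.

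By (F3), $\Res_{\gamma,\gamma}(\Delta_\sa\circ\Delta_\sa)$ has two Mackey layers, and both are shifts of the projective module $\Delta_\sa\otimes\Delta_\sa$. Hence
$$\End(\Delta_\sa\circ\Delta_\sa)=A^{\otimes2}\oplus\tau A^{\otimes2},$$
where $\tau$ has degree $-(\gamma|\gamma)$ and $\tau(u\boxtimes v)\equiv\tau_\sigma(v\boxtimes u)$ modulo the lower layer. It follows that
$$ \tau a_1=a_2\tau+\partial(a),\qquad \tau b_2=b_1\tau+\partial'(b)\qquad(a,b\in A) $$
for some $\partial(a),\partial'(b)\in A^{\otimes2}$. Expanding $\tau a_1b_2=\tau b_2a_1$ gives
\begin{equation}\label{Eq: derivation}
a_2\,\partial'(b)-\partial'(b)\,a_1=b_1\,\partial(a)-\partial(a)\,b_2 .
\end{equation}

Suppose that $\epsilon\otimes\epsilon$ vanishes on $\partial(\mathfrak a)$ and $\partial'(\mathfrak a)$. Then $\tau$ induces a nonzero endomorphism of $L\circ L$ of nonzero degree, contrary to (F2). Since the two tensor factors play symmetric roles, we may assume that $u=\partial'(z)$ satisfies $(\epsilon\otimes\epsilon)(u)\ne0$ for some homogeneous $z\in\mathfrak a$. Then $\deg z=(\gamma|\gamma)$.

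Put $b=z$ and $a\in\mathfrak a$ in \eqref{Eq: derivation}, and apply $\mathrm{id}\otimes\epsilon$. We get $\bar u\,\mathfrak a\subset zA$, where $\bar u=(\mathrm{id}\otimes\epsilon)(u)$ is a unit. So $\mathfrak a=zA$. Hence $A$ is spanned by the powers of $z$, and $u\in\bR^\times$. If $n$ were minimal with $z^n=0$, then
$$0=\tau z_2^n-z_1^n\tau=u\sum_{k=0}^{n-1}z_1^kz_2^{n-1-k}\ne0 .$$
So $A=\bR[z]$. Finally, \eqref{Eq: derivation} gives $\partial(z)=-u$, and $\tau^2=0$ for reasons of degree.
\end{proof}

\subsection{The parameter}
By (F3) and adjunction, $\Hom(\Delta_\sa\circ\Delta_\sbb,\Delta_\sbb\circ\Delta_\sa)$ is free of rank one over $\bR[z,w]$, with generator $\rho\colon u\boxtimes v\mapsto\tau_\sigma(v\boxtimes u)$. Let $\rho'$ be the analogous map in the other direction. Then
$$\rho'\rho=D(z,w)\in\bR[z,w]=\End(\Delta_\sa\circ\Delta_\sbb),$$
and $D$ is homogeneous of degree $-2(\gamma|\alpha)$.

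The centre of $R(\gamma)$ consists of the polynomials symmetric in the dots of each colour, and it acts on $\Delta_\sa$ through $\bR[z]$. Its action on the ungraded module $V=\Delta_\sa/(z-1)\Delta_\sa$ is therefore given by a multiset of pairs $(i,x)\in I\times\bR$. We call them the \emph{eigenvalues} of $V$.

\begin{Prop}\label{Prop: parameter}
All eigenvalues $(i,x)$ of $V$ have $x\neq0$. After rescaling $z$ and $\rho$, we have $D=w^4-z$ if $j$ is exceptional, and $D=(w-z)(w-t_jz)$ otherwise.
\end{Prop}
\begin{proof}
\emph{Step 1.} Call $(i,x)$ and $(k,x')$ \emph{adjacent} if $i\ne k$ and $\cQ_{ik}(x,x')=0$. Suppose that the eigenvalues of $V$ fall into two disjoint nonempty parts with no adjacency between them. An intertwiner that exchanges eigenvalues from different parts is invertible on generalized eigenspaces. So the weight of each part is a prefix of $V$. Both weights then lie in $\ker\omega$, contrary to (F1). Thus the eigenvalues form a connected set.

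Adjacency implies $x^{\sd/\sd_i}=x'^{\,\sd/\sd_k}$. Hence there is $\xi\in\bR$ with $x^{\sd/\sd_i}=\xi$ for every eigenvalue $(i,x)$. If $\xi=0$, then the central elements of positive degree kill $\Delta_\sa$. This is impossible, because $R(\gamma)$ is finite over its centre and $\Delta_\sa$ is infinite-dimensional. So $\xi\ne0$.

\emph{Step 2.} We claim that, up to nonzero scalars,
\begin{equation}\label{Eq: two formulas}
D(z,w)=\frac{\Omega_{\Delta_\sa,\Delta_\sbb}}{\Pi_{\Delta_\sa,\Delta_\sbb}^2},\qquad
(z_1-z_2)^2=\frac{\Pi_{\Delta_\sa,\Delta_\sa}^2}{\Omega_{\Delta_\sa,\Delta_\sa}} .
\end{equation}
By \eqref{Eq: R}, we have $\mathsf R_{\Delta_\sa,\Delta_\sbb}=\pm\Pi\rho$ and $\mathsf R_{\Delta_\sbb,\Delta_\sa}=\pm\Pi\rho'$, which gives the first formula. The elements of the nil-Hecke algebra which interchange $z_1$ and $z_2$ are the products $\varphi g$, where $g\in\bR[z_1,z_2]$ and $\varphi=\tau(z_1-z_2)+u$. Note that $\varphi^2=u^2$. So $\mathsf R_{\Delta_\sa,\Delta_\sa}=\varphi g$, and \eqref{Eq: R} shows that $(z_1-z_2)g=\pm\Pi$. Squaring $\varphi g$ gives the second formula.

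\emph{Step 3.} By the first formula, $D(1,w)$ has degree $-\langle h_j,\gamma\rangle=2c_j$, and its roots satisfy $w^{\sd/\sd_j}=\xi$. If $j$ is exceptional, then by homogeneity $D$ is a combination of $w^4$ and $z$. Both coefficients are nonzero, and we are done.

Otherwise $D(1,w)$ has two roots, and their ratio $t$ satisfies $t^{\sd/\sd_j}=1$. If $j$ is long, then $t=1$. If $j$ is short, then $\sd/\sd_j=r$. When $\operatorname{char}\bR=r$, this gives $t=1=\zeta$. It remains to show that $t\ne1$ when $j$ is short and not exceptional and $\operatorname{char}\bR\ne r$. Then $t=\zeta^{\pm1}$, and we may order the two roots so that $t=\zeta$.

\emph{Step 4.} Consider the graph with vertex set $\tilde I=\{(i,x):x^{\sd/\sd_i}=\xi\}$ and with edges given by adjacency. It has $\sd/\sd_i$ vertices of colour $i$. A vertex of colour $k$ has $-a_{ik}$ neighbours of colour $i\neq k$. The graph is connected, because some colour has only one vertex.

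Give $\Z\tilde I$ the symmetric form of this simply laced graph. The vector with coordinate $a_i\sd_i$ at each $(i,x)$ is positive and lies in the radical. By \cite[Thm.\ 4.3, Prop.\ 4.7]{Kac}, the form is positive semidefinite and every isotropic vector is proportional to this one.

Let $\tilde\gamma\in\Z\tilde I$ be the sum of the eigenvalues of $V$. By homogeneity, the eigenvalues of the fibre of $\Delta_\sa$ at $z=s^{\sd_j}$ are the pairs $(i,xs^{\sd_i})$. Put $z_1=s^{\sd_j}$ and $z_2=1$ in the second formula of \eqref{Eq: two formulas}. Each factor has at most a simple zero at $s=1$, since all $\sd_i$ are invertible in $\bR$. Comparing orders of vanishing gives $(\tilde\gamma,\tilde\gamma)=2$.

Suppose that $D(1,w)$ has a double root $w_0$, and let $\tilde\alpha=(j,w_0)$. The first formula gives $(\tilde\gamma,\tilde\alpha)=-2$. So $\tilde\gamma+\tilde\alpha$ is isotropic, and its coordinates depend only on the colour. Its coordinates at the $\sd$ vertices of colour $0$ add up to $a_0$, because $\gamma+\alpha=\delta$. But $0<a_0<\sd$, a contradiction.
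\end{proof}

\subsection{The functors $\Phi_j$}
Let $R^\natural$ be the algebra of Section 3 with $\alpha_\sa=\gamma$, $\alpha_\sbb=\alpha$ and $\cQ=D$. By Proposition \ref{Prop: parameter}, its parameter is $t=t_j$ in all cases. Note that $\delta^\natural=r_j\delta$. For a word $\nu$ in $\sa,\sbb$, put $\Delta_\nu=\Delta_{\nu_1}\circ\Delta_{\nu_2}\circ\cdots$. By adjunction, this module is projective in $\cF_j$. Define an exact functor on $\cF_j$ by
$$\Psi_j(X)=\bigoplus_\nu\Hom(\Delta_\nu,X).$$
By (F3), the character of $\Psi_j(X\circ Y)$ is the quantum shuffle product of the characters of $\Psi_j(X)$ and $\Psi_j(Y)$.

\begin{Prop}\label{Prop: duality}
In each weight we have $\End(\bigoplus_\nu\Delta_\nu)^{\mathrm{op}}\cong R^\natural$ as graded algebras.
\end{Prop}
\begin{proof}
By Propositions \ref{Prop: root module} and \ref{Prop: parameter}, $\Delta_\sa$ and $\Delta_\sbb$ are affinizations of real simple modules in the sense of Kashiwara and Park. Their duality theorem \cite[\S4]{KP} says that $R^\natural$ then acts on $\bigoplus\Delta_\nu$ from the right. The dots act by $z$ and $w$, the mixed crossings act by $\rho$ and $\rho'$, and the other crossings act by the nil-Hecke operators.

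The centre of $R^\natural$ acts faithfully. In each weight, $R^\natural$ is free over its centre and becomes a matrix algebra over the fraction field, so every nonzero ideal meets the centre. Hence $R^\natural$ acts faithfully. The shuffle formula gives $\dim_q\Hom(\Delta_\nu,\Delta_{\nu'})=\dim_qe(\nu)R^\natural e(\nu')$, so the action map is an isomorphism.
\end{proof}

Thus $\Psi_j$ is a bijection from the simple modules in $\cF_j$ which it does not kill to the simple $R^\natural$-modules. It takes imaginary modules of weight $mr_j\delta$ to $C_m$-modules. For such a module $X$ put
$$ \Phi_j(X)=\bigoplus_{\lambda\vDash m}\Hom(P_\lambda,\Psi_j(X)). $$
This is an $E_m$-module. Since $\langle F_\gamma,L\rangle=1$, its $\lambda$-component has graded dimension $\langle\theta_{j,\lambda_1}\theta_{j,\lambda_2}\cdots,X\rangle$. By Theorem \ref{Thm: rank two}, the simple $E_m$-modules are the shifts of the modules $D_{t_j}(\lambda)$, placed in degree zero.

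\begin{Cor}\label{Cor: one colour}
For each partition $\lambda$ of $m$ there is a unique imaginary simple module $L_j(\lambda)$ with $\Phi_j(L_j(\lambda))\cong D_{t_j}(\lambda)$. Every other imaginary simple module of weight $mr_j\delta$ is killed by $\Phi_j$.
\end{Cor}
\begin{proof}
The module $D_{t_j}(\lambda)$ comes from a unique simple $C_m$-module, which is $\Psi_j(X)$ for a unique simple $X\in\cF_j$. No shift occurs, because the character of $\Phi_j(X)$ is bar-invariant when $X$ is self-dual. We only have to show that $X$ is imaginary.

If it is not, Lemma \ref{Lem: imaginary} gives a prefix $\eta$ with $p(\eta)>0$. Then $\omega(\eta)=0$ and $p_j(\eta)>0$. Take a simple submodule $Y\otimes Y'$ of the restriction of $X$, with $Y$ of weight $\eta$. Since $X$ is a quotient of $Y\circ Y'$, both $\Psi_j(Y)$ and $\Psi_j(Y')$ are nonzero. So $\Psi_j(X)$ has a word with an initial segment of weight $\eta$. This word is bad, a contradiction.
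\end{proof}

\vskip 1em

\section{Imaginary simple modules}

For $\bn=(n_j)_{j\in J}$ with $\sum r_jn_j=n$, let $\Res_\bn$ be the restriction to the weights $(n_jr_j\delta)_{j\in J}$, for a fixed ordering of $J$. On imaginary $R(n\delta)$-modules we have the exact functor
$$\Phi_\bn=\Big(\bigotimes_j\Phi_j\Big)\Res_\bn .$$
Its character is the part of $\Theta$ of content $\bn$. In particular, for a finite-dimensional imaginary module $X$ the coefficients of $\Theta(X)$ lie in $\Z_{\ge0}[q,q^{-1}]$.

\begin{Lem}\label{Lem: multiplicative}
$\Theta(X\circ Y)=\Theta(X)\Theta(Y)$ for finite-dimensional imaginary modules $X$ and $Y$.
\end{Lem}
\begin{proof}
Restrict $X\circ Y$ to a sequence of multiples of $\delta$. The nonzero Mackey layers involve only multiples of $\delta$, and they have shift zero. So it suffices to show that
$$\langle\theta_{j,m},X\circ Y\rangle=\sum_{k+l=m}\langle\theta_{j,k},X\rangle\langle\theta_{j,l},Y\rangle.$$
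This follows from the shuffle formula for $\Psi_j$ and Lemma \ref{Lem: coproduct}(2).
\end{proof}

We can now prove our first main theorem.

\begin{Thm}\label{Thm: imaginary}
For $\bla\in\cP_n$, let $L(\bla)$ be the convolution product of the modules $L_j(\lambda^{(j)})$, $j\in J$. The modules $L(\bla)$ form a complete irredundant list of the imaginary simple $R(n\delta)$-modules, and
$$ \Theta(L(\bla))=\prod_{j\in J}\ch D_{t_j}(\lambda^{(j)}),\qquad b_\bmu=\sum_{\bla\in\cP_n}d_{\bmu\bla}\,[L(\bla)] . $$
\end{Thm}
\begin{proof}
Write $L_j=L_j((1))$, and let $\mathsf p_j$ be the sum of the variables of the $j$th alphabet. Call $j$ \emph{pure} if $\Theta(L_j)=\mathsf p_j$.

\emph{Step 1: if $\bla$ is supported on pure vertices, then $L(\bla)$ is simple and satisfies the first formula.}
Let $j$ be pure and $\lambda\vdash m$. The module $\Phi_j(L_j^{\circ m})$ has character $\mathsf p_j^m$, in which every $s_\lambda$ occurs. So $L_j(\lambda)$ is a composition factor of $L_j^{\circ m}$. By positivity, $\Theta(L_j(\lambda))$ involves only the $j$th alphabet, and hence it equals $\ch D_{t_j}(\lambda)$. Lemma \ref{Lem: multiplicative} now gives the formula for $\Theta(L(\bla))$.

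Let $\bn$ be the content of $\bla$. Then $\Phi_\bn(L(\bla))$ has the character of the simple module $\bigotimes_jD_{t_j}(\lambda^{(j)})$, so it is simple. Also $\Phi_{\bn'}(L(\bla))=0$ for $\bn'\ne\bn$. Hence only one composition factor of $L(\bla)$ has nonzero image under $\Theta$. Since $\Theta$ is injective, $L(\bla)$ is simple. It is self-dual because $\Theta(L(\bla))$ is bar-invariant.

\emph{Step 2: short vertices are pure.}
By Lemma \ref{Lem: imaginary}, there are as many imaginary simple modules of weight $\delta$ as there are short vertices. Each of them has nonzero image under $\Theta$, so by Corollary \ref{Cor: one colour} it is $L_k$ for some short $k$. Hence these $L_k$ are pairwise non-isomorphic. Corollary \ref{Cor: one colour} then gives $\Phi_k(L_j)=0$ for short $k\neq j$.

\emph{Step 3: long vertices are pure.}
Call $L(\bla)$ \emph{short} if $\bla$ is supported on short vertices. By Steps 1 and 2, the short modules are simple, and their images under $\Theta$ form a basis of the ring $\mathcal S$ of symmetric functions in the short alphabets. By counting, all imaginary simple modules of weight $n\delta$ with $n<r$ are short. In weight $r\delta$, the number of those which are not short is the number of long vertices.

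Let $X$ be one of the latter. We claim that $\Theta(X)$ contains no monomial in the short alphabets. If such a monomial involved only one vertex $k$, then $X$ would be some $L_k(\lambda)$, which is short. If it involved several vertices, then $X$ would have a prefix $n\delta$ with $0<n<r$. So $X$ would be a quotient of a shift of $Y\circ Y'$, with $Y$ and $Y'$ short. But $\Theta(Y\circ Y')\in\mathcal S$, so all composition factors of $Y\circ Y'$ are short, by the injectivity of $\Theta$. This proves the claim.

It follows that $\Theta(X)$ is a combination of the $\mathsf p_j$ with $j$ long, and so $X\cong L_j$ for some long $j$. By counting, the $L_j$ with $j$ long are pairwise non-isomorphic and none of them is short. The claim and Corollary \ref{Cor: one colour} give $\Theta(L_j)=\mathsf p_j$.

Thus Step 1 applies to every $\bla\in\cP_n$. The resulting simple modules have distinct images under $\Theta$, so they form a complete list by Lemma \ref{Lem: imaginary}. Both sides of the last formula have image $s_\bmu$ under $\Theta$, so they are equal.
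\end{proof}

\vskip 1em

\section{Graded dimension formulas for RoCK blocks}

\subsection{Projective modules}
Let $\Lambda$ be a dominant integral weight of positive level. By \cite{KK}, the Grothendieck group of projective modules over the algebras $R^\Lambda(\beta)$ is the integral form of $V(\Lambda)$, with $[R^\Lambda(\beta)e(\nu)]=f_{\nu_m}\cdots f_{\nu_1}v_\Lambda$. Accordingly we let $U$ act on $V(\Lambda)$ from the right, by $v\cdot f_\nu=f_{\nu_m}\cdots f_{\nu_1}v$. We need two properties of the lower global basis.
\begin{itemize}
\item[(G1)] It is orthonormal modulo $q\Z[q]$ for the bilinear form that takes a pair of self-dual projective modules $P,P'$ to $\dim_q\Hom(P,P')$ \cite[\S5]{Ka91}.
\item[(G2)] Let $v_\kappa$ be its element of weight $\kappa\in\mathsf W\Lambda$. If $G$ is in the lower global basis of $U$, then $v_\kappa\cdot G$ is zero or lies in the lower global basis \cite[\S8.2]{Ka94}.
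\end{itemize}

We fix $n\ge0$ and $\kappa\in\mathsf W\Lambda$ such that
\begin{equation}\label{Eq: RoCK}
(\kappa|\alpha_j)<-n(\Lambda|\delta)\qquad\text{for all }j\in J,
\end{equation}
and we put $\beta=\Lambda-\kappa+n\delta$. Applying a suitable translation in $\mathsf W$ to $\Lambda$ produces such a $\kappa$ for each $n$.

\begin{defn}
If $\Lambda=\Lambda_0$, we call $R^{\Lambda_0}(\beta)$ a \emph{RoCK block of weight $n$}.
\end{defn}

Every weight of $V(\Lambda_0)$ is conjugate under $\mathsf W$ to some $\Lambda_0-n\delta$, and it then has multiplicity $|\cP_n|$ \cite[Lem.\ 12.6, Prop.\ 12.13]{Kac}. By \cite{CR}, every nonzero finite quiver Hecke algebra is therefore derived equivalent to a RoCK block.

Since $\kappa$ is extremal, $R^\Lambda(\Lambda-\kappa)$ is a matrix algebra. Let $M$ be its simple module, so that $[M]=v_\kappa$. For $\bla\in\cP_n$ put $G(\bla)=v_\kappa\cdot G_U(\bla)$.

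\begin{Thm}\label{Thm: RoCK}
For each $\bla\in\cP_n$, the module $M\circ L(\bla)$ has a simple head $L^\kappa(\bla)$, and this head is an $R^\Lambda(\beta)$-module. Let $P(\bla)$ be its projective cover over $R^\Lambda(\beta)$.
\begin{enumerate}
\item The $L^\kappa(\bla)$ are pairwise non-isomorphic. If $\Lambda=\Lambda_0$, they are all the simple $R^{\Lambda_0}(\beta)$-modules.
\item The $G(\bmu)$ are distinct elements of the lower global basis of $V(\Lambda)$, and
$$ [P(\bla)]=\sum_{\bmu\in\cP_n}d_{\bmu\bla}\,G(\bmu). $$
\item The algebra $\End(\bigoplus_\bla P(\bla))^{\mathrm{op}}$ is non-negatively graded. Its degree zero part is Morita equivalent to
$$ S=\bigoplus_{\sum r_jn_j=n}\ \bigotimes_{j\in J}S_{t_j}(n_j). $$
\end{enumerate}
\end{Thm}
\begin{proof}
For an $R^\Lambda(\beta)$-module $Y$, let $Y^\flat=\Hom(M,\Res_{\Lambda-\kappa,n\delta}Y)$. This is an exact functor to $R(n\delta)$-modules, and $\langle v_\kappa\cdot u,Y\rangle=\langle u,Y^\flat\rangle$ for $u\in U$.

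Every weight of $V(\Lambda)$ has square length at most $(\kappa|\kappa)$ \cite[Prop.\ 11.4]{Kac}, and the form is positive semidefinite on $\rlQ$. Hence
\begin{equation}\label{Eq: weights}
\eta\in\rlQ\ \text{ and }\ V(\Lambda)_{\kappa-\eta}\ne0\quad\Longrightarrow\quad(\kappa|\eta)\ge0 .
\end{equation}
Also $(\kappa|\eta)=\eta_o(\Lambda|\delta)+(\kappa|p(\eta))$.

If $\eta$ is a prefix of $Y^\flat$, then $V(\Lambda)_{\kappa-\eta}\neq0$ and $\eta_o\le n$. So \eqref{Eq: RoCK} and \eqref{Eq: weights} exclude $p(\eta)>0$. By Lemma \ref{Lem: imaginary}, $Y^\flat$ is imaginary.

Next, for any imaginary $R(n\delta)$-module $X$ we have
\begin{equation}\label{Eq: one layer}
\Res_{\Lambda-\kappa,n\delta}(M\circ X)=M\otimes X .
\end{equation}
Indeed, any other Mackey layer would require a nonzero prefix $\eta$ of $X$ such that $\Lambda-\kappa-\eta$ is a prefix of $M$. Then $p(\eta)\le0$ and $\eta_o>0$, so $(\kappa|\eta)>0$. But $V(\Lambda)_{\kappa+\eta}\ne0$, contrary to \eqref{Eq: weights}.

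By \eqref{Eq: one layer}, $M\circ L(\bla)$ has a simple head, and this head determines $\bla$. If $Y$ is simple and $Y^\flat\neq0$, then a simple submodule of $Y^\flat$ makes $Y$ a quotient of a shift of some $M\circ L(\bla)$. So $Y\cong L^\kappa(\bla)$ and $Y^\flat\cong L(\bla)$.

A lower global basis element of $U$ of weight $n\delta$ other than the $G_U(\bmu)$ pairs to zero with every $Y^\flat$. So it kills $v_\kappa$. Hence the $G(\bmu)$ span the part of $v_\kappa\cdot U$ of weight $\kappa-n\delta$. This part has dimension at least $|\cP_n|$, because at $q=1$ the Heisenberg algebra generated by the imaginary root spaces produces a Fock module from $v_\kappa$. Thus the $G(\bmu)$ are linearly independent, and they lie in the global basis by (G2).

The $G(\bmu)$ are combinations of the projective covers of the simple modules $Y$ with $Y^\flat\ne0$. So there are at least $|\cP_n|$ such modules, which means that every $L^\kappa(\bla)$ is an $R^\Lambda(\beta)$-module. For $\Lambda=\Lambda_0$ the number of simple modules is $|\cP_n|$, and (1) follows.

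The coefficient of $[P(\bla)]$ in $G(\bmu)$ is $\langle G_U(\bmu),L(\bla)\rangle$. By Theorem \ref{Thm: imaginary} it equals $(d^{-1})_{\bla\bmu}$. This proves (2).

It remains to prove (3). The exact functor $Y\mapsto\bigoplus_\bn\Phi_\bn(Y^\flat)$ is represented by a projective module $\mathbf P$. By Theorem \ref{Thm: imaginary}, $\mathbf P$ is the direct sum of the unshifted modules $P(\bla)$, with multiplicities $\prod_j\dim D_{t_j}(\lambda^{(j)})$. Let $B=\End(\mathbf P)^{\mathrm{op}}$. By (2) and (G1),
\begin{equation}\label{Eq: Cartan}
\dim_q\Hom(P(\bla),P(\bla'))\in\sum_\bmu d_{\bmu\bla}d_{\bmu\bla'}+q\Z[q].
\end{equation}
So $B$ is non-negatively graded and $\dim B_0=\dim S$. By Theorem \ref{Thm: rank two}, $S$ acts on our functor in degree zero. This gives a homomorphism $S\to B_0$, and restriction along it is a bijection on simple modules. Such a homomorphism is surjective provided that non-split extensions of simple $B_0$-modules remain non-split over $S$. It is then an isomorphism by dimension.

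Consider an extension of the simple $B_0$-module labelled $\bla$ by the one labelled $\bla'$, and suppose that it splits over $S$. We must show that it splits over $B_0$. By \eqref{Eq: Cartan} we may assume that $\bla$ and $\bla'$ have the same content $\bn$. Write the extension as $\Hom(\mathbf P,Y)$. Then $X=Y^\flat$ is an extension of $L(\bla)$ by $L(\bla')$.

A composition factor of $\Res_\bn X$ is an outer tensor product of imaginary simple modules $Z_j$, whose contents add up to $\bn$. Call it \emph{ordered} if each $Z_j$ is supported on the vertex $j$. A factor which is not ordered differs from an ordered one in at least two places. By the K\"unneth formula, there are no extensions between the two. So the ordered factors form a direct summand $X'$ of $\Res_\bn X$.

The module $X'$ is an extension of $\bigotimes_jL_j(\lambda^{(j)})$ by $\bigotimes_jL_j(\lambda'^{(j)})$. By Proposition \ref{Prop: duality}, the functor $\bigotimes_j\Phi_j$ is a truncation by an idempotent, up to Morita equivalence. It kills neither factor, and it takes $X'$ to a split extension. Hence $X'$ splits.

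By adjunction, a splitting of $X'$ gives a splitting $L(\bla)\to X$, and then a map $M\circ L(\bla)\to Y$. By \eqref{Eq: one layer}, the image $Y'$ of this map satisfies $(Y')^\flat\cong L(\bla)$. So $\Hom(\mathbf P,Y')$ splits the given extension.
\end{proof}

\begin{Cor}\label{Cor: Ariki}
The classes $[P(\bla)]$, $\bla\in\cP_n$, all lie in the lower global basis if and only if $n<r$. In particular, for every twisted affine type, every $\Lambda$ of positive level and every field, the indecomposable projective modules over the algebras $R^\Lambda(\beta)$ do not give the lower global basis of $V(\Lambda)$.
\end{Cor}
\begin{proof}
In every characteristic, $r$ is the least $e\geq1$ with $1+\zeta+\dots+\zeta^{e-1}=0$. So the decomposition matrix of $S_\zeta(m)$ is the identity exactly when $m<r$. The set $J$ always contains a short vertex, and long vertices do not occur in $\cP_n$ for $n<r$.
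\end{proof}

For example, in type $D^{(2)}_{\ell+1}$ the only short vertex in $J$ is $\ell$. A RoCK block of weight $2$ has $\ell+1$ simple modules: one for each long vertex, and two labelled by the partitions $(2)$ and $(1,1)$ at the vertex $\ell$. We have $[P(1,1)]=G(1,1)+G(2)$, and the other projective modules give global basis elements.

\subsection{Graded dimensions}
In types $A^{(2)}_{2\ell}$ and $D^{(2)}_{\ell+1}$ with $\ell\ge2$, the module $V(\Lambda_0)$ embeds in the Fock space spanned by the proper Young walls. Write $G(\bmu)=\sum_YG_{Y,\bmu}(q)\,Y$; the coefficients are computed by the algorithm of \cite{KKw}. Let $\mathsf{ST}(Y,\nu)$ be the set of standard tableaux of shape $Y$ with residue sequence $\nu$, and let $\mathfrak E_q(T)$ be the Laurent polynomial of a tableau $T$, both as defined in \cite{OP}. Put $\mathsf{def}(\beta)=(\Lambda_0|\beta)-\frac12(\beta|\beta)$.

\begin{Cor}\label{Cor: formulas}
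Let $R^{\Lambda_0}(\beta)$ be a RoCK block of weight $n$. Let $\bla\in\cP_n$, and let $\nu$ be a word of weight $\beta$.
\begin{enumerate}
\item If $v_{\Lambda_0}\cdot f_\nu=\sum_\bmu c_{\nu,\bmu}(q)\,G(\bmu)$, then
$$ \dim_qe(\nu)L^\kappa(\bla)=\sum_{\bmu\in\cP_n}(d^{-1})_{\bla\bmu}\;c_{\nu,\bmu}(q). $$
\item In types $A^{(2)}_{2\ell}$ and $D^{(2)}_{\ell+1}$ with $\ell\ge2$,
$$ \dim_qe(\nu)P(\bla)=q^{\mathsf{def}(\beta)}\sum_{\bmu\in\cP_n}d_{\bmu\bla}\sum_YG_{Y,\bmu}(q)\sum_{T\in\mathsf{ST}(Y,\nu)}\mathfrak E_q(T). $$
\end{enumerate}
\end{Cor}
\begin{proof}
The left side of (1) is the graded multiplicity of $P(\bla)$ in $R^{\Lambda_0}(\beta)e(\nu)$, so (1) follows from Theorem \ref{Thm: RoCK}(2).

By \cite[Prop.\ 2.3]{OP} and linearity, every projective module $P$ satisfies
$$e_{\nu_1}\cdots e_{\nu_m}[P]=q^{-\mathsf{def}(\beta)}\big(\dim_qe(\nu)P\big)\,v_{\Lambda_0}.$$
By \cite[Lem.\ 5.2]{OP}, we have $e_{\nu_1}\cdots e_{\nu_m}Y=\sum_{T\in\mathsf{ST}(Y,\nu)}\mathfrak E_q(T)\,v_{\Lambda_0}$. Substituting Theorem \ref{Thm: RoCK}(2) gives (2).
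\end{proof}

In characteristic zero, the long vertices contribute identity matrices to $(d_{\bmu\bla})$. Each short vertex contributes the values at $q=1$ of the coefficients of the canonical basis of the level one Fock space of $\widehat{\mathfrak{sl}}_r$ \cite{VV1}. Thus every term in Corollary \ref{Cor: formulas} is given by a known algorithm.

\vskip 2em

\begin{thebibliography}{99}

\bibitem{Ak} T. Akasaka, \emph{An integral PBW basis of the quantum affine algebra of type $A_2^{(2)}$}, Publ. Res. Inst. Math. Sci. \textbf{38} (2002).

\bibitem{Ar} S. Ariki, \emph{On the decomposition numbers of the Hecke algebra of $G(m,1,n)$}, J. Math. Kyoto Univ. \textbf{36} (1996).

\bibitem{AP1} S. Ariki and E. Park, \emph{Representation type of finite quiver Hecke algebras of type $A^{(2)}_{2\ell}$}, J. Algebra \textbf{397} (2014).

\bibitem{AP2} S. Ariki and E. Park, \emph{Representation type of finite quiver Hecke algebras of type $D^{(2)}_{\ell+1}$}, Trans. Amer. Math. Soc. \textbf{368} (2016).

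\bibitem{BCP} J. Beck, V. Chari and A. Pressley, \emph{An algebraic characterization of the affine canonical basis}, Duke Math. J. \textbf{99} (1999).

\bibitem{BN} J. Beck and H. Nakajima, \emph{Crystal bases and two-sided cells of quantum affine algebras}, Duke Math. J. \textbf{123} (2004).

\bibitem{BK} J. Brundan and A. Kleshchev, \emph{Graded decomposition numbers for cyclotomic Hecke algebras}, Adv. Math. \textbf{222} (2009).

\bibitem{CK} J. Chuang and R. Kessar, \emph{Symmetric groups, wreath products, Morita equivalences, and Brou\'e's abelian defect group conjecture}, Bull. London Math. Soc. \textbf{34} (2002).

\bibitem{CR} J. Chuang and R. Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. \textbf{167} (2008).

\bibitem{CMS} C. Chung, A. Mathas and L. Speyer, \emph{Graded decomposition matrices for type C KLR algebras}, preprint (2024).

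\bibitem{DJ} R. Dipper and G. James, \emph{The $q$-Schur algebra}, Proc. London Math. Soc. \textbf{59} (1989).

\bibitem{EK} A. Evseev and A. Kleshchev, \emph{Blocks of symmetric groups, semicuspidal KLR algebras and zigzag Schur--Weyl duality}, Ann. of Math. \textbf{188} (2018).

\bibitem{JLM} G. James, S. Lyle and A. Mathas, \emph{Rouquier blocks}, Math. Z. \textbf{252} (2006).

\bibitem{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{KK} S.-J. Kang and M. Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. \textbf{190} (2012).

\bibitem{KKK} S.-J. Kang, M. Kashiwara and M. Kim, \emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras}, Invent. Math. \textbf{211} (2018).

\bibitem{KKw} S.-J. Kang and J.-H. Kwon, \emph{Fock space representations of quantum affine algebras and generalized Lascoux--Leclerc--Thibon algorithm}, J. Korean Math. Soc. \textbf{45} (2008).

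\bibitem{Ka91} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991).

\bibitem{Ka94} M. Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. \textbf{73} (1994).

\bibitem{Ka12} M. Kashiwara, \emph{Notes on parameters of quiver Hecke algebras}, Proc. Japan Acad. Ser. A \textbf{88} (2012).

\bibitem{KKOP} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categories associated with strata of flag manifolds}, Adv. Math. \textbf{328} (2018).

\bibitem{KP} M. Kashiwara and E. Park, \emph{Affinizations and R-matrices for quiver Hecke algebras}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups} I, Represent. Theory \textbf{13} (2009); II, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem{Kl} A. Kleshchev, \emph{Imaginary Schur--Weyl duality for quiver Hecke superalgebras}, preprint (2024).

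\bibitem{KLi} A. Kleshchev and M. Livesey, \emph{RoCK blocks for double covers of symmetric groups and quiver Hecke superalgebras}, Mem. Amer. Math. Soc. (2025).

\bibitem{KM} A. Kleshchev and R. Muth, \emph{Imaginary Schur--Weyl duality}, Mem. Amer. Math. Soc. \textbf{245} (2017).

\bibitem{MM} R. Maksimau and A. Minets, \emph{KLR and Schur algebras for curves and semi-cuspidal representations}, Int. Math. Res. Not. (2023).

\bibitem{Ma} A. Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, University Lecture Series 15, Amer. Math. Soc., 1999.

\bibitem{MT} P. McNamara and P. Tingley, \emph{Face functors for KLR algebras}, Represent. Theory \textbf{21} (2017).

\bibitem{MS} V. Miemietz and C. Stroppel, \emph{Affine quiver Schur algebras and $p$-adic $GL_n$}, Selecta Math. \textbf{25} (2019).

\bibitem{Mu1} H. Murata, \emph{Affine highest weight structures on module categories over quiver Hecke algebras}, arXiv:2412.12903.

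\bibitem{Mu2} H. Murata, \emph{Quantum imaginary Schur--Weyl duality}, arXiv:2607.01026.

\bibitem{OP} S.-j. Oh and E. Park, \emph{Young walls and graded dimension formulas for finite quiver Hecke algebras of type $A^{(2)}_{2\ell}$ and $D^{(2)}_{\ell+1}$}, J. Algebraic Combin. \textbf{40} (2014).

\bibitem{Ro} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem{TW} P. Tingley and B. Webster, \emph{Mirkovi\'c--Vilonen polytopes and Khovanov--Lauda--Rouquier algebras}, Compos. Math. \textbf{152} (2016).

\bibitem{Ts} S. Tsuchioka, \emph{Answer to a question by Khovanov and Lauda}, preprint (2010).

\bibitem{Tu} W. Turner, \emph{Rock blocks}, Mem. Amer. Math. Soc. \textbf{202} (2009).

\bibitem{VV1} M. Varagnolo and E. Vasserot, \emph{On the decomposition matrices of the quantized Schur algebra}, Duke Math. J. \textbf{100} (1999).

\bibitem{VV2} M. Varagnolo and E. Vasserot, \emph{Canonical bases and KLR-algebras}, J. Reine Angew. Math. \textbf{659} (2011).

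\bibitem{We} B. Webster, \emph{Unfurling Khovanov--Lauda--Rouquier algebras}, arXiv:1603.06311.

\end{thebibliography}

\end{document}
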